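\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ord}{{\rm ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\title{The number of polytopes with given cone volume measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The discrete logarithmic Minkowski problem in $\R^2$ is shown to have finitely many solutions unless the normals are those of a parallelogram. For $N$ normals, the largest finite number of solutions lies between $2^{N-2}-1$ and $2^{N-1}$. For each $n\geq 3$, an irreducible discrete measure with a continuum of solutions in $\R^n$ is constructed. Thus the finiteness conjecture of Baumbach, Chen and Henk holds if and only if $n=2$.
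\end{abstract}

\maketitle

\section{Introduction}

Our reference for convex geometry is Schneider \cite{SCH}. We write $o$ for the origin, $e_1,\ldots,e_n$ for the standard basis and $\langle\cdot,\cdot\rangle$ for the scalar product of $\R^n$, and $V(\cdot)$ for the volume. Let $\mathcal{K}^n_{(o)}$ be the family of convex bodies in $\R^n$ having $o$ as an interior point. If $K\in\mathcal{K}^n_{(o)}$ has support function $h_K$ and surface area measure $S_K$, then its cone volume measure on $S^{n-1}$ is given by
$$
dV_K=\frac1n\,h_K\,dS_K.
$$
Up to the factor $1/n$, this is the case $p=0$ of the $L_p$ surface area measure $h_K^{1-p}\,dS_K$. The support of $V_K$ is finite exactly when $K$ is a polytope. In this case it consists of the exterior unit normals of the facets, and the weight of the normal of a facet $F$ is the volume of the convex hull of $o$ and $F$. By a discrete measure we mean a non-zero finite measure with finite support.

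The logarithmic Minkowski problem is to recover $K$ from $V_K$. For even measures, the existence part was settled by B\"or\"oczky, Lutwak, Yang, Zhang \cite{BLYZ13}. Sufficient conditions without symmetry are due to Zhu \cite{Zhu14} and Chen, Li, Zhu \cite{CLZ19}, among others. The planar discrete problem, including the question of the number of solutions, goes back to Stancu \cite{ST1,ST2}; see \cite{BCH} for a correction concerning uniqueness.

In general the solution is not unique, see Yagisita \cite{Yag06} and Chen, Li, Zhu \cite{CLZ19}. There is also an obvious way to obtain infinitely many solutions. A measure $\mu$ on $S^{n-1}$ is called \emph{reducible} if ${\rm supp}\,\mu\subset L\cup L'$ for complementary proper linear subspaces $L,L'$, and \emph{irreducible} otherwise. If $V_K$ is reducible, then $K$ is a direct sum. Enlarging one summand and shrinking the other one by suitable factors does not change $V_K$. In the plane, the bodies with reducible cone volume measure are the parallelograms.

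Baumbach, Chen, Henk \cite{BCH} conjectured that a discrete measure has infinitely many solutions only for this reason. They also showed that their conjecture is equivalent to an earlier conjecture of Baumbach, Henk \cite[Conjecture~5.2]{BH} on the dimension of the set of solutions.\\

\noindent\textbf{Finiteness conjecture:} If $\mu$ is an irreducible discrete measure on $S^{n-1}$, then there are only finitely many $K\in\mathcal{K}^n_{(o)}$ with $V_K=\mu$.\\

The case of quadrilaterals was verified by Liu, Lu, Sun, Xiong \cite{LLSX}.

\begin{theorem}[Liu, Lu, Sun, Xiong]
\label{theoquad}
An irreducible measure on $S^1$ whose support has four points is the cone volume measure of at most three $K\in\mathcal{K}^2_{(o)}$.
\end{theorem}

For an arbitrary number of normals, the following is proved in \cite{BCH}.

\begin{theorem}[Baumbach, Chen, Henk]
\label{theoBCH}
For a fixed irreducible finite support in $S^{n-1}$, the finiteness conjecture holds for almost all choices of the weights. If $n=2$, then the set of solutions has dimension at most one for every choice of the weights.
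\end{theorem}
\noindent{\bf Remark } If $n=2$ and the support has $N$ points, then the bound of \cite{BCH} on the number of solutions for almost all weights is $2\cdot 3^{N-1}$.\\

In this paper, we decide the finiteness conjecture in every dimension. It is true in the plane.

\begin{theorem}
\label{theoplanar}
If the support of a measure $\mu$ on $S^1$ has $N$ points and does not consist of two pairs of antipodal vectors, then there are at most $2^{N-1}$ bodies $K\in\mathcal{K}^2_{(o)}$ with $V_K=\mu$.
\end{theorem}
\noindent{\bf Remark } The condition $o\in{\rm int}\,K$ is needed, because sides through $o$ carry no cone volume. For instance, a single atom is the cone volume measure of infinitely many triangles with a vertex at $o$.\\

The conjecture is false in all other dimensions.

\begin{theorem}
\label{theohigh}
For every $n\geq 3$, there exists an irreducible measure $\mu$ on $S^{n-1}$, whose support has $2n+2$ points, such that $V_K=\mu$ for a continuum of polytopes $K\in\mathcal{K}^n_{(o)}$. The diameters of these polytopes are unbounded.
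\end{theorem}

\begin{coro}
For $n\geq 2$, the finiteness conjecture holds in $\R^n$ if and only if $n=2$.
\end{coro}

The bound in Theorem~\ref{theoplanar} is sharp up to a factor that tends to $2$, as the following example shows. It is constructed in Section~\ref{secmany}. Multiplicity in the plane is also the topic of the recent preprint \cite{HM}.

\begin{example}
\label{many}
For every $N\geq 3$, there exists an irreducible measure on $S^1$, whose support has $N$ points, that is the cone volume measure of at least $2^{N-2}-1$ polygons in $\mathcal{K}^2_{(o)}$.
\end{example}

The proof of Theorem~\ref{theoplanar} rests on the key idea of the solution of the planar $L_p$-Minkowski problem for $0<p<1$ by B\"or\"oczky, Trinh \cite{BT}. They bound the diameter of a polygon in terms of its $L_p$ surface area measure by examining a very long polygon, where a side whose line is far from $o$ has to be very short. A diameter bound alone does not give finiteness, as it leaves room for a closed curve of solutions. However, such a curve is part of a complex algebraic curve, and the latter does run to infinity. We therefore apply the idea of \cite{BT} to polygons with complex vertices, measuring size by the order of a pole. The resulting restrictions leave only hexagons with parallel opposite sides, and these are excluded by a separate argument. Example~\ref{many} uses another observation from \cite{BT}, namely, that the measure does not see a side through $o$.

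Proving finiteness by following a complex curve to infinity is a known method in celestial mechanics, see Hampton, Moeckel \cite{HaM06} and Albouy, Kaloshin \cite{AK12}. The complex solutions of the planar cone volume equations were already considered in \cite{BCH} in order to prove the dimension bound in Theorem~\ref{theoBCH}.

Our polytopes in Theorem~\ref{theohigh} have parallel facets. We do not know whether finiteness holds for $n\geq 3$ if any $n$ of the normals are linearly independent.

\section{Preliminary statements}
\label{secprelim}

Let $u_1,\ldots,u_N\in S^1$ be listed counterclockwise, and assume that no closed semicircle contains all of them. Let $\gamma_1,\ldots,\gamma_N>0$. Indices are taken modulo $N$, and $v_i$ denotes the image of $u_i$ under the rotation by $\pi/2$. We extend $\langle\cdot,\cdot\rangle$ to $\C^2$ as a bilinear form.

For $h=(h_1,\ldots,h_N)\in\C^N$, we define the \emph{vertex} $x_i\in\C^2$ by $\langle x_i,u_i\rangle=h_i$ and $\langle x_i,u_{i+1}\rangle=h_{i+1}$. We call $x_{i-1}$ and $x_i$ the \emph{endpoints of side $i$}. They satisfy
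\begin{equation}
\label{side}
\langle x_{i-1},u_i\rangle=\langle x_i,u_i\rangle=h_i\mbox{ \ \ and \ \ }x_i-x_{i-1}=\ell_iv_i
\end{equation}
for some $\ell_i\in\C$. Both $x_i$ and $\ell_i$ are linear functions of $h$. Adding up the second relation in (\ref{side}) and rotating back, we obtain
\begin{equation}
\label{closed}
\sum_{i=1}^N\ell_iu_i=o.
\end{equation}
Let $Z\subset\C^N$ be the algebraic set defined by the $N$ quadratic equations
\begin{equation}
\label{cone}
h_i\ell_i=2\gamma_i\mbox{ \ \ for $i=1,\ldots,N$}.
\end{equation}
If $K\in\mathcal{K}^2_{(o)}$ and $V_K=\sum_i\gamma_i\delta_{u_i}$, then $(h_K(u_1),\ldots,h_K(u_N))$ is a point of $Z$ with positive coordinates, and this point determines $K$.

We need two standard facts from algebraic geometry.

\begin{lemma}
\label{algebraic}
The set $Z$ has at most $2^N$ isolated points. If $h^0\in Z$ is not isolated, then there exist a compact connected Riemann surface $X$, a point $z_0\in X$ and meromorphic functions $h_1,\ldots,h_N$ on $X$, not all constant, that satisfy (\ref{cone}) and $(h_1(z_0),\ldots,h_N(z_0))=h^0$.
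\end{lemma}
\proof By B\'ezout's theorem, the intersection of $N$ quadrics has at most $2^N$ irreducible components, see Fulton \cite[Example~12.3.1]{Ful}. A non-isolated point lies in a component of positive dimension, and hence on an irreducible curve contained in $Z$. We take $X$ to be the normalization of the projective closure of this curve. \ Q.E.D.\\

Given such an $X$, the $x_i$ and $\ell_i$ are also meromorphic on $X$. For $z\in X$, we write $\zeta$ for a local coordinate vanishing at $z$, and $\ord_z$ for the order of vanishing at $z$, which is negative at a pole. According to (\ref{cone}),
\begin{equation}
\label{orders}
\ord_z h_i+\ord_z\ell_i=0.
\end{equation}
A vertex $x$ has a pole of order $k\geq 1$ at $z$ with \emph{leading coefficient} $d\in\C^2\backslash\{o\}$ if $x=d\,\zeta^{-k}+O(\zeta^{1-k})$. The next statement says that sides far from the origin are short.

\begin{claim}
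\label{short}
If an endpoint $x$ of side $i$ has a pole of order $k$ at $z$ with leading coefficient $d$, and $\langle d,u_i\rangle\neq 0$, then the other endpoint is $x+O(\zeta^k)$. In particular, it has the same order and the same leading coefficient.
\end{claim}
\proof We have $\ord_zh_i=-k$ by (\ref{side}), therefore $\ord_z\ell_i=k$ by (\ref{orders}). \ Q.E.D.\\

Finally, we record a formula for use in higher dimensions. Let the facet $F$ of a polytope in $\mathcal{K}^n_{(o)}$ lie in the hyperplane $\langle x,a\rangle=b$, where $b>0$ and $\langle a,e_i\rangle=\pm1$. Write $F|e_i^\bot$ for its orthogonal projection into $e_i^\bot$. The distance of the hyperplane from $o$ is $b/\|a\|$, and $\mathcal{H}^{n-1}(F)=\|a\|\,\mathcal{H}^{n-1}(F|e_i^\bot)$ for the $(n-1)$-dimensional Hausdorff measure $\mathcal{H}^{n-1}$. Thus
\begin{equation}
\label{projection}
n\,V({\rm conv}\{o,F\})=b\cdot\mathcal{H}^{n-1}(F|e_i^\bot).
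\end{equation}

\section{Proof of Theorem~\ref{theoplanar}}

Let $\mu=\sum_{i=1}^N\gamma_i\delta_{u_i}$ be as in Theorem~\ref{theoplanar}. If ${\rm supp}\,\mu$ lies in a closed semicircle, then there is no solution, so we may use the notation of Section~\ref{secprelim}. Linear maps of determinant $\pm1$ preserve the areas of the cones over the sides, and any three lines through $o$ can be taken into any other three by such a map. Therefore if ${\rm supp}\,\mu$ consists of three antipodal pairs, then we may assume that it is the vertex set of a regular hexagon.

\begin{prop}
\label{isolated}
Every $h^0\in Z$ with positive coordinates is an isolated point of $Z$.
\end{prop}
\proof We suppose that $h^0$ is not isolated, and derive a contradiction through Lemmas~\ref{direction}, \ref{divisor} and \ref{hexagon}. Let $X$ and $z_0$ be provided by Lemma~\ref{algebraic}. We say that $z\in X$ is an \emph{end} if some vertex has a pole at $z$. There are finitely many ends, and there is at least one because the $h_i$ are not all constant. If $z$ is not an end, then all $h_i$ and $\ell_i$ are holomorphic at $z$, and (\ref{orders}) yields
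\begin{equation}
\label{nonend}
\ord_zh_i=0\mbox{ \ \ for $i=1,\ldots,N$}.
\end{equation}

If $u_{j'}=-u_j$, then the sides other than $j$ and $j'$ form two \emph{chains} of consecutive sides, corresponding to the two open semicircles bounded by $\pm u_j$. Both chains are non-empty. Every vertex is an endpoint of a side of exactly one chain, and we call it a vertex of that chain. First we show that at an end, the polygon can only be long in one direction, and that it has two sides in this direction.

\begin{lemma}
\label{direction}
For any end $z$, there exist $j,j'$ with $u_{j'}=-u_j$ such that the leading coefficient $d$ of every vertex having a pole at $z$ satisfies $\langle d,u_j\rangle=0$.
\end{lemma}
\proof Let the vertex $x$ have a pole of order $k$ at $z$ with leading coefficient $d$, and let $J=\{i:\,\langle d,u_i\rangle=0\}$.

Suppose that $J$ has at most one element. Then every vertex can be reached from $x$ along sides not in $J$. Claim~\ref{short} gives $x_i-x=O(\zeta^k)$ for all $i$, and hence $\ell_i=O(\zeta^k)$ for all $i$. Using (\ref{cone}) and (\ref{closed}), we deduce that
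$$
2\sum_{i=1}^N\gamma_i=\sum_{i=1}^N\langle x_i,u_i\rangle\ell_i=\sum_{i=1}^N\langle x_i-x,u_i\rangle\ell_i=O(\zeta^{2k}),
$$
which is impossible as the left hand side is a positive constant. Since two independent real vectors span $\C^2$ and $d\neq o$, it follows that $J=\{j,j'\}$ with $u_{j'}=-u_j$. By Claim~\ref{short}, all vertices of the chain of $x$ have leading coefficient $d$.

Next suppose that a vertex $x'$ of the other chain has a pole at $z$ with leading coefficient $d'$, where $\langle d',u_j\rangle\neq 0$. The normals of a chain are pairwise independent, so at most one side $i$ of the chain of $x'$ satisfies $\langle d',u_i\rangle=0$. We walk from $x'$ along its chain in a direction avoiding this side, and then cross side $j$ or side $j'$. By Claim~\ref{short}, we arrive at a vertex of the chain of $x$ with leading coefficient $d'$. Thus $d'=d$, contradicting $\langle d,u_j\rangle=0$. \ Q.E.D.\\

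We call $\{j,j'\}$ the \emph{pair of $z$}. A corresponding chain is called \emph{long} at $z$ if one of its vertices has a pole at $z$, and \emph{short} otherwise. At least one of the two chains is long.

\begin{lemma}
\label{divisor}
For any end $z$, there exists an integer $k(z)\geq 1$ such that
$$
\ord_zh_i=\left\{\begin{array}{rl}
k(z)&\mbox{if $i$ belongs to the pair of $z$,}\\
-k(z)&\mbox{if $i$ belongs to a long chain,}\\
0&\mbox{if $i$ belongs to a short chain.}
\end{array}\right.
$$
\end{lemma}
\proof On a short chain, both $h_i$ and $\ell_i$ are holomorphic at $z$, and hence $\ord_zh_i=0$ by (\ref{orders}).

Let $\{j,j'\}$ be the pair of $z$, and let $e=-v_j$. For $\varepsilon=\pm1$, let $I_\varepsilon$ be the chain consisting of the sides $i$ with $\varepsilon\langle e,u_i\rangle>0$, and let $m_\varepsilon=\sum_{i\in I_\varepsilon}\gamma_i>0$. We choose a vertex $y_\varepsilon$ of $I_\varepsilon$, and set
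$$
\xi_\varepsilon=\varepsilon\langle y_\varepsilon,e\rangle\mbox{ \ \ and \ \ }\lambda=h_j+h_{j'}.
$$
Each chain connects side $j$ with side $j'$, and $\langle v_i,u_j\rangle=\langle e,u_i\rangle$. Therefore (\ref{side}) implies
\begin{equation}
\label{width}
\lambda=\sum_{i\in I_\varepsilon}\ell_i\,|\langle e,u_i\rangle|\mbox{ \ \ for $\varepsilon=\pm1$}.
\end{equation}

If $I_\varepsilon$ is long, then Lemma~\ref{direction} and Claim~\ref{short} show that all its vertices have a pole, their common leading coefficient is a multiple of $e$, and their differences tend to $o$ as $\zeta\to0$. Thus $\xi_\varepsilon$ has a pole at $z$, and
\begin{equation}
\label{longh}
h_i=(1+o(1))\,\xi_\varepsilon\,|\langle e,u_i\rangle|\mbox{ \ \ for $i\in I_\varepsilon$}.
\end{equation}
Substituting $\ell_i=2\gamma_i/h_i$ into (\ref{width}), we obtain
\begin{equation}
\label{longlimit}
\lim_{\zeta\to0}\lambda\,\xi_\varepsilon=2m_\varepsilon>0.
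\end{equation}
As some chain is long, $k(z)=\ord_z\lambda$ is a positive integer. It follows from (\ref{longh}) and (\ref{longlimit}) that $\ord_zh_i=-k(z)$ on every long chain.

If $I_\varepsilon$ is short, then its vertices are bounded near $z$, and $\lambda\,\xi_\varepsilon\to0$. Sides $j$ and $j'$ are parallel to $e$, and each has one endpoint in either chain. Therefore both $\ell_j$ and $\ell_{j'}$ are of the form $\xi_1+\xi_{-1}+O(1)$, and
$$
\lim_{\zeta\to0}\lambda\,\ell_j=\lim_{\zeta\to0}\lambda\,\ell_{j'}=2\sum_{I_\varepsilon\ {\rm long}}m_\varepsilon>0.
$$
Hence $\ord_z\ell_j=\ord_z\ell_{j'}=-k(z)$, and (\ref{orders}) completes the proof. \ Q.E.D.\\

Next we use that a non-zero meromorphic function on $X$ has as many zeros as poles, counted with multiplicity.

\begin{lemma}
\label{hexagon}
The support of $\mu$ consists of three antipodal pairs, and exactly one chain is long at each end.
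\end{lemma}
\proof By (\ref{nonend}) and Lemma~\ref{divisor}, counting the zeros and the poles of $h_i$ gives
\begin{equation}
\label{balance}
\sum_{z:\ i{\rm\ is\ in\ the\ pair\ of\ }z}k(z)=\sum_{z:\ i{\rm\ is\ in\ a\ long\ chain\ at\ }z}k(z).
\end{equation}
Suppose that both sums are empty for some $i$. Then side $i$ lies in a short chain at every end, so $x_i$ has no pole, and hence it is constant. However, (\ref{side}) and (\ref{cone}) imply
$$
x_{l}=x_{l-1}+\frac{2\gamma_l}{\langle x_{l-1},u_l\rangle}\,v_l
$$
for every $l$. Thus all vertices are constant, contrary to the choice of $X$.

In particular, every side belongs to the pair of some end. It follows that ${\rm supp}\,\mu$ consists of $r$ antipodal pairs, where $r\geq3$ by the assumption of Theorem~\ref{theoplanar}. For such a pair $\pi$, let $\omega_\pi$ be the sum of the $k(z)$ over the ends with pair $\pi$, and let $\omega=\sum_\pi\omega_\pi>0$. If the pair of an end is different from $\pi$, then each of its two chains contains exactly one side from $\pi$. Adding (\ref{balance}) for the two sides in $\pi$, we deduce that
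$$
2\omega_\pi\geq\omega-\omega_\pi.
$$
Here equality holds only if every end whose pair differs from $\pi$ has exactly one long chain. Summation over $\pi$ gives $2\omega\geq(r-1)\omega$. Therefore $r=3$, and equality holds for every $\pi$. \ Q.E.D.\\

It remains to exclude the hexagon. By our normalization, consecutive normals make an angle $\pi/3$, so $\ell_i=\frac2{\sqrt3}(h_{i-1}+h_{i+1}-h_i)$. Writing $c_i=\sqrt3\,\gamma_i>0$, equations (\ref{cone}) become
\begin{equation}
\label{hexeq}
h_i(h_{i-1}+h_{i+1}-h_i)=c_i\mbox{ \ \ for $i=1,\ldots,6$}.
\end{equation}
We fix an end $z$, and shift the indices such that the long chain at $z$ is $\{1,2\}$. Then the pair of $z$ is $\{3,6\}$, and the short chain is $\{4,5\}$.

At an arbitrary end, the pair, the long chain and the short chain each contain exactly one odd index. According to (\ref{nonend}) and Lemma~\ref{divisor}, the function $h_1h_3h_5$ has no pole on $X$, and hence it is constant. This constant is positive, as we see by evaluating at $z_0$.

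Now we evaluate at $z$, where $h_1,h_2$ have poles, $h_3,h_6$ vanish and $h_4,h_5$ are finite and non-zero. The case $i=1$ of (\ref{hexeq}) shows that $h_2-h_1\to0$, and the case $i=3$ shows that $h_2h_3\to c_3$. Thus $h_1h_3\to c_3$, and the constant $h_1h_3h_5$ equals $c_3h_5(z)$. In particular, $h_5(z)$ is real. The cases $i=4$ and $i=5$ of (\ref{hexeq}) give
$$
h_4(z)\big(h_5(z)-h_4(z)\big)=c_4\mbox{ \ \ and \ \ }h_5(z)\big(h_4(z)-h_5(z)\big)=c_5.
$$
The second equation shows that $h_4(z)$ is also real, while the sum of the two equations is
$$
-\big(h_4(z)-h_5(z)\big)^2=c_4+c_5>0.
$$
This contradiction proves Proposition~\ref{isolated}. \ Q.E.D.\\

\noindent{\bf Proof of Theorem~\ref{theoplanar} } By Proposition~\ref{isolated}, each solution $K$ yields an isolated point $h$ of $Z$ with positive coordinates. Since $Z=-Z$, the point $-h$ is also isolated, and different solutions yield disjoint sets $\{h,-h\}$. We conclude from Lemma~\ref{algebraic} that there are at most $2^{N-1}$ solutions. \ Q.E.D.

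\section{Proof of Theorem~\ref{theohigh}}

We start with a frustum in $\R^3$ over a rectangle, and cut off two opposite vertices of its smaller base. The constants are chosen so that all eight cone volumes are linear combinations of the same two functions of the two parameters. Let
$$
s=\frac{\sqrt{17}-1}2=1.56\ldots\mbox{ \ \ and \ \ }t=3-s=1.43\ldots.
$$
Since $s^2+s=4$, we have
\begin{equation}
\label{st}
s^2=t+1\mbox{ \ \ and \ \ }(3+s)(t-1)=2.
\end{equation}
For $A,B>3$, we set $C=A+B+t$, and define $P(A,B)\in\mathcal{K}^3_{(o)}$ as the set of points $(x_1,x_2,x_3)$ satisfying
\begin{equation}
\label{PAB}
|x_1|\leq A+x_3,\quad |x_2|\leq B+x_3,\quad |x_1+x_2|\leq C+(5+s)x_3,\quad -1\leq x_3\leq t.
\end{equation}

\begin{lemma}
\label{facets}
The polytope $P(A,B)$ has the following eight facets. The table lists the area of the projection of each facet along the indicated axis, and three times its cone volume.
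$$
\begin{array}{l|c|c|c}
\mbox{plane of the facet}&\mbox{axis}&\mbox{projected area}&3\times\mbox{cone volume}\\ \hline
\pm x_1-x_3=A&e_1&2(t+1)B&2(t+1)AB\\
\pm x_2-x_3=B&e_2&2(t+1)A&2(t+1)AB\\
\pm(x_1+x_2)-(5+s)x_3=C&e_1&t^2-1&(t^2-1)C\\
x_3=t&e_3&4(AB+tC)&4t(AB+tC)\\
-x_3=1&e_3&4(AB-C)&4(AB-C)
\end{array}
$$
In particular,
\begin{equation}
\label{volume}
V(P(A,B))=2(t+1)\big(2AB+(t-1)C\big).
\end{equation}
\end{lemma}
\proof For $y\in[-1,t]$, the section of $P(A,B)$ by the plane $x_3=y$ is obtained from the rectangle $|x_1|\leq A+y$, $|x_2|\leq B+y$ by removing two isosceles right triangles at the vertices $\pm(A+y,B+y)$. The legs of these triangles have length
$$
r(y)=\max\{0,\;A+B+2y-C-(5+s)y\}=\max\{0,\;-t-(3+s)y\}.
$$
We have $r(y)\leq r(-1)=2s<4$, and the sides of the rectangle are longer than $4$. Hence each side of the rectangle loses a piece of length $r(y)$, and does not disappear. Since $r$ vanishes on $[0,t]$, (\ref{st}) yields
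$$
\int_{-1}^tr(y)\,dy=\frac{(2s)^2}{2(3+s)}=(t+1)(t-1)=t^2-1.
$$
This is the projected area in the third row. The projected area in the first row is
$$
\int_{-1}^t\big(2(B+y)-r(y)\big)\,dy=2(t+1)B+(t^2-1)-(t^2-1)=2(t+1)B,
$$
and the second row follows by symmetry. The areas of the top and the bottom facets are
\begin{eqnarray*}
4(A+t)(B+t)&=&4(AB+tC),\\
4(A-1)(B-1)-(2s)^2&=&4(AB-A-B-t)=4(AB-C).
\end{eqnarray*}
The last column follows from (\ref{projection}), and adding the eight cone volumes gives (\ref{volume}). \ Q.E.D.\\

For $A>6$, we now choose
\begin{equation}
\label{hyperbola}
B=6+\frac{36+6t}{A-6}>6,\mbox{ \ \ which is equivalent to \ \ }AB=6C.
\end{equation}

\noindent{\bf Case 1 } $n=3$

Let $Q_A=P(A,B)$. The normals of $Q_A$ do not depend on $A$. By (\ref{hyperbola}), the entries in the last column of the table in Lemma~\ref{facets} are $C$ times
$$
12(t+1),\quad 12(t+1),\quad t^2-1,\quad 4t(6+t),\quad 20,
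$$
respectively. Therefore $V_{Q_A}=C\mu$ for a measure $\mu$ that is independent of $A$.\\

\noindent{\bf Case 2 } $n\geq 4$

Let $m=n-3$. For the fixed $B$ in (\ref{hyperbola}), the function $W(a)=V(P(a,B))$ is affine for $a>3$ by (\ref{volume}), and its slope is $W'=2(t+1)(2B+t-1)$. We define
$$
\varrho=\frac{W(A)}{4nW'}=\frac1{4n}\left(A+\frac{(t-1)(B+t)}{2B+t-1}\right)<\frac{A+1}{4n}.
$$
In particular, $A-m\varrho>3$. Let
$$
Q_A=\big\{(x,z)\in\R^3\times[-\varrho,\varrho]^m:\;x\in P(A+z_1+\ldots+z_m,\,B)\big\}.
$$
Thus $Q_A\in\mathcal{K}^n_{(o)}$ is the polytope defined by $|z_j|\leq\varrho$ for $j=1,\ldots,m$, together with the eight inequalities obtained from (\ref{PAB}) by adding $z_1+\ldots+z_m$ to $A$ and to $C$. Its normals do not depend on $A$.

Each projected area in Lemma~\ref{facets} is an affine function of $A$ for fixed $B$, and $z_1+\ldots+z_m$ has mean zero on the cube $[-\varrho,\varrho]^m$. By Fubini's theorem, the projections of the eight corresponding facets of $Q_A$ have $(n-1)$-volume equal to $(2\varrho)^m$ times the projected areas for $P(A,B)$. The constant terms in the equations of these facets are unchanged. We deduce from (\ref{projection}) that $n$ times their cone volumes are $(2\varrho)^mC$ times the constants listed in Case~1.

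Similarly, the facet $z_j=\pm\varrho$ has $(n-1)$-volume $(2\varrho)^{m-1}(W(A)\pm\varrho W')$. Since $W(A)=2(t+1)(t+11)C$ by (\ref{volume}) and (\ref{hyperbola}), $n$ times its cone volume is
$$
\varrho\,(2\varrho)^{m-1}W(A)\left(1\pm\frac1{4n}\right)=(2\varrho)^mC\,(t+1)(t+11)\left(1\pm\frac1{4n}\right).
$$
Therefore $V_{Q_A}=(2\varrho)^mC\mu$ for a measure $\mu$ that is independent of $A$.\\

In both cases, a suitable dilate $K_A$ of $Q_A$ satisfies $V_{K_A}=\mu$, and ${\rm supp}\,\mu$ has $8+2(n-3)=2n+2$ points. The ratio of the widths of $K_A$ in the directions $e_1$ and $e_3$ depends continuously on $A$, and it is at least $2A/(t+1)$. Hence there is a continuum of different polytopes $K_A$. They all have volume $\mu(S^{n-1})$, and the ratio of the widths tends to infinity, so their diameters are unbounded.

All that is left is to check that $\mu$ is irreducible. Suppose that ${\rm supp}\,\mu\subset L\cup L'$ for complementary subspaces $L,L'$, where $e_3\in L$. Any minimal linearly dependent set of normals lies entirely in $L$ or entirely in $L'$. Let $f=e_4+\ldots+e_n$, where $f=o$ if $n=3$. The sets
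$$
\{e_1-e_3-f,\;-e_1-e_3-f,\;e_3,\,e_4,\ldots,e_n\}\mbox{ \ \ and \ \ }\{e_2-e_3,\;-e_2-e_3,\;e_3\}
$$
consist of exterior normals of facets of $Q_A$, and both are minimal linearly dependent sets containing $e_3$. Thus both lie in $L$. Together they span $\R^n$, therefore $L=\R^n$. This completes the proof of Theorem~\ref{theohigh}. \ Q.E.D.

\section{Construction of Example~\ref{many}}
\label{secmany}

First we construct many convex broken lines with the same normals and the same cone areas. For $M\geq1$ and positive numbers $\gamma_1,\ldots,\gamma_M,d_1,\ldots,d_M$, we put $y_0=1$, and consider the equations
\begin{equation}
\label{chain}
\begin{array}{rcll}
H_i(y_{i-1}-y_i)&=&2\gamma_i&\mbox{ \ for $i=1,\ldots,M$},\\
H_i-H_{i+1}&=&d_iy_i&\mbox{ \ for $i=1,\ldots,M-1$}
\end{array}
\end{equation}
in the $2M$ real unknowns $y_1,\ldots,y_M,H_1,\ldots,H_M$. We write $(A_M)$ for the system obtained by adding the equation $y_M=-1$, and $(B_M)$ for the system obtained by adding the equation $H_M=d_My_M$. Geometrically, $(B_M)$ says that the broken line is continued by a side whose line passes through $o$. A solution of either system is called \emph{good} if all $H_i$ are positive and the Jacobian of the system is non-zero at the solution.

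\begin{lemma}
\label{doubling}
For any $M\geq1$, the $\gamma_i$ and $d_i$ can be chosen such that $(A_M)$ has at least $2^M-1$ good solutions, and $(B_M)$ has at least $2^M$ good solutions.
\end{lemma}
\proof We use induction on $M$. If $M=1$, then we take $\gamma_1=1$ and $d_1=9$. In this case, $(A_1)$ has the good solution $y_1=-1$, $H_1=1$, and $(B_1)$ has good solutions with $y_1=\frac13$ and $y_1=\frac23$.

Given the parameters for $M$, we fix $2^M-1$ good solutions of $(A_M)$ and $2^M$ good solutions of $(B_M)$. The latter satisfy $y_M=H_M/d_M>0$, so there exists $c>0$ with $4c<y_M^2$ for all of them. We set $\gamma_{M+1}=\gamma$ and $d_{M+1}=2\gamma/c$, where $\gamma>0$ is small.

After eliminating $y_{M+1}=-1$ and $H_{M+1}=H_M-d_My_M$, the system $(A_{M+1})$ consists of (\ref{chain}) and
$$
(H_M-d_My_M)(y_M+1)=2\gamma.
$$
At each of the $2^{M+1}-1$ fixed solutions, one factor on the left vanishes and the other one is positive. Hence these are distinct solutions for $\gamma=0$ with non-zero Jacobian. By the implicit function theorem, they persist for small $\gamma>0$. Then both factors are positive, therefore $H_{M+1}>0$, and we obtain $2^{M+1}-1$ good solutions of $(A_{M+1})$.

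After eliminating $H_{M+1}=2\gamma y_{M+1}/c$, the system $(B_{M+1})$ consists of (\ref{chain}) and
$$
H_M-d_My_M=\frac{2\gamma y_{M+1}}c,\qquad y_{M+1}(y_M-y_{M+1})=c.
$$
For $\gamma=0$, this is $(B_M)$ together with a quadratic equation for $y_{M+1}$. At each fixed solution of $(B_M)$, the quadratic equation has two simple positive roots by the choice of $c$. The implicit function theorem provides $2^{M+1}$ good solutions of $(B_{M+1})$ for small $\gamma>0$. \ Q.E.D.\\

Let $M=N-2$, take the parameters from Lemma~\ref{doubling}, and choose $\sigma_1>\ldots>\sigma_M$ with $\sigma_i-\sigma_{i+1}=d_i$. From now on, we treat $y_0$ as a further unknown, and we write $(x,y)$ for the points of $\R^2$.

Let $\varepsilon>0$, and consider a solution of (\ref{chain}) with all $H_i>0$. The lines $x+\varepsilon\sigma_iy=\varepsilon H_i$ for $i=1,\ldots,M$ determine a convex broken line with vertices at the heights $y_0>\ldots>y_M$. The cone over its $i$th side has area $\varepsilon\gamma_i$. We close the broken line by the lines $y-x=a$ and $-y-x=b$ through its upper and lower endpoints, where
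$$
a=y_0-\varepsilon(H_1-\sigma_1y_0)\mbox{ \ \ and \ \ }b=-y_M-\varepsilon(H_M-\sigma_My_M).
$$
These two lines meet at height $(a-b)/2$. We require that the cones over the two new sides have area $\frac12$, that is,
\begin{equation}
\label{closing}
a(2y_0-a+b)=2\mbox{ \ \ and \ \ }b(a-b-2y_M)=2.
\end{equation}
For $\varepsilon=0$, equations (\ref{closing}) read $y_0(y_0-y_M)=2$ and $-y_M(y_0-y_M)=2$. Their Jacobian with respect to $(y_0,y_M)$ is non-zero at the solution $(1,-1)$. Therefore every good solution of $(A_M)$ is a solution of (\ref{chain}) and (\ref{closing}) for $\varepsilon=0$ with non-zero Jacobian, and it persists for small $\varepsilon>0$.

For such an $\varepsilon$, we obtain $2^{N-2}-1$ different convex polygons with $o$ in their interior. Each of them has exterior normals $(1,\varepsilon\sigma_i)$ for $i=1,\ldots,M$ and $(-1,\pm1)$, with cone areas $\varepsilon\gamma_i$ and $\frac12$, respectively. If $\varepsilon$ is small, then no two of these normals are parallel. Hence the common cone volume measure of the polygons is irreducible, as required in Example~\ref{many}. \ Q.E.D.

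\end{document}
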